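\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm d}
\DeclareMathOperator{\dist}{dist}

\title[Singularly perturbed hyperbolic equations]{A short proof of upper
semicontinuity of attractors for singularly perturbed hyperbolic equations
on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^3$ be any open set and let $f$ have at most cubic
growth. Prizzi and Rybakowski proved that the attractors of the Dirichlet
problem for
\[
\eps u_{tt}+u_t+\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}=f(x,u)
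\]
are upper semicontinuous at $\eps=0$ in
$H^1_0(\Omega)\times H^{-1}(\Omega)$. We give a short proof which, under the
same assumptions, yields the stronger topology of
$H^1_0(\Omega)\times L^2(\Omega)$. One energy identity, applied to difference
quotients in time, shows that solutions on the attractor satisfy the limiting
parabolic equation up to an error $O(\sqrt\eps)$ in $L^2(\Omega)$. The theorem
then follows from Gronwall's inequality and the definition of the parabolic
attractor.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Hale and Raugel \cite{HR} concerns the equation
$\eps u_{tt}+u_t-\Delta u=f(u)+g(x)$, with $f$ subcritical, on a bounded
regular domain. It says that, as $\eps\to0$, the global attractor enters every
$H^1_0\times L^2$-neighborhood of the suitably embedded attractor of the
parabolic equation. Prizzi and Rybakowski \cite{PR} studied the same question
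for the problem
\begin{equation}\tag{$H_\eps$}
\begin{aligned}
\eps u_{tt}+u_t+\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}&=f(x,u),
 &&x\in\Omega,\\
u&=0, &&x\in\partial\Omega,
\end{aligned}
\end{equation}
and the parabolic problem $(P)$ obtained by setting $\eps=0$. They allowed an
arbitrary open set $\Omega\subset\R^3$, measurable coefficients and critical
growth, and proved upper semicontinuity in $H^1_0\times H^{-1}$ and in the
intermediate topologies strictly weaker than that of $H^1_0\times L^2$.

The proof in \cite{PR} first differentiates the equation in time and estimates
the result in $L^2\times H^{-1}$. It then obtains a limit in $L^2$ from tail
estimates which are uniform in $\eps$, and identifies this limit by a
uniqueness argument in spaces of negative order. Finally, it recovers
convergence in $H^1_0$ by Ball's energy method. Later Prizzi \cite{P} used
Kato's theory of evolution systems to bound the attractors in
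$D(\A)\times H^1_0$, where $\A$ is the elliptic operator in $(H_\eps)$. His
bound is uniform for $\eps\in\left]0,1\right]$ if, in addition,
$\partial_{uu}f$ is Lipschitzian in $u$. With this bound he improved the
topology in \cite{PR} to that of $H^1_0\times L^2$ \cite[Theorem~5.3]{P}.

In this note we reach the latter conclusion directly, under the assumptions of
\cite{PR} and without any of these tools. The point is that only small $\eps$
matter. Difference quotients in time of a solution satisfy an equation
$\eps y''+y'+\A y=g$ with $|g|_{L^2}\le L|y|_{H^1_0}$. We multiply it by
$y'+Ky$ with $K$ \emph{large}, which is possible as soon as $\eps K\le1/4$. The
resulting term $K|y|_{H^1_0}^2$ absorbs the critical nonlinearity, and we
obtain $|\eps u_{tt}|_{L^2}=O(\sqrt\eps)$ on the attractor. Thus $u$ is an
approximate solution of $(P)$, and so it lies near the attractor of $(P)$.

The ingredients have known sources. The multiplier $y'+Ky$, with $K$ small, is
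classical \cite{GT}. Chueshov and Lasiecka \cite{CL} derive time regularity on
attractors by estimating $u(t+h)-u(t)$ and sending the initial time to
$-\infty$. Smallness of $\eps$ was used as a source of regularity by Zelik
\cite{Z}. Combining a comparison on finite time intervals with the attraction
property is a standard route to upper semicontinuity \cite{HLR}; for
comparisons of hyperbolic and parabolic solutions on bounded domains see
\cite{FGMZ}. The use of an $H^1_0$-bound for $u_t$ to improve the topology
follows \cite{HR,P}. What we add is the observation that, combined as below,
these ideas need only Lipschitz continuity of the nonlinearity from $H^1_0$ to
$L^2$, and no compact embedding or substitute for one.

We now fix the setting. Throughout, $\Omega$ is an open subset of $\R^3$ and
$\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Omega)$. We write
$\hat f(u)(x)=f(x,u(x))$ for the Nemitski operator of $f$, and
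$F(x,u)=\int_0^uf(x,s)\,\D s$.

\begin{assumption}\label{as1}\
\begin{enumerate}
\item The matrix $(a_{ij})$ is symmetric and uniformly elliptic, with entries
in $L^\infty(\Omega)$.
\item $\beta$ is measurable, and for each $\delta>0$ there is a $C_\delta$
with $\int_\Omega|\beta|u^2\,\D x\le\delta|u|_{H^1}^2+C_\delta|u|_{L^2}^2$ on
$H^1_0(\Omega)$.
\item For some $\lambda_1>0$ and all $u\in H^1_0(\Omega)$,
\[
q(u):=\int_\Omega\Bigl(\sum_{ij}a_{ij}u_{x_i}u_{x_j}+\beta u^2\Bigr)\D x
\ge\lambda_1|u|_{L^2}^2 .
\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as2}\
\begin{enumerate}
\item $f\colon\Omega\times\R\to\R$ is measurable in $x$ and, for a.e.\ $x$, of
class $C^2$ in $u$. Moreover, $f(\cdot,0)\in L^2(\Omega)$,
$\partial_uf(\cdot,0)\in L^\infty(\Omega)$ and
$|\partial_{uu}f(x,u)|\le\overline C(1+|u|)$.
\item There are $\mu>0$ and a function $c$, lying in $L^1(\Omega)$ or in
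$L^2(\Omega)$, such that $f(x,u)u-\mu F(x,u)\le c(x)$ and $F(x,u)\le c(x)$ for
a.e.\ $x$ and all $u$.
\end{enumerate}
\end{assumption}

The paper \cite{PR} has $c\in L^2(\Omega)$, whereas the existence results
quoted next have $c\in L^1(\Omega)$. Lemma~\ref{red} reduces the first case to
the second.

Let $\A$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $q$.
The mild solutions of $(H_\eps)$ generate a local semiflow $\pi_\eps$ on
$H^1_0(\Omega)\times L^2(\Omega)$, and those of $(P)$ generate a local semiflow
$\widetilde\pi$ on $H^1_0(\Omega)$. A \emph{full solution} is a solution
defined on $\R$. A \emph{global attractor} is a compact set which attracts
every bounded set and in which every point lies on a full solution contained in
the set.

\begin{theorem}[\cite{PRh,PRp}]\label{exist}
Let Assumptions \ref{as1} and \ref{as2} hold with $c\in L^1(\Omega)$. Then
$\pi_\eps$, $\eps>0$, and $\widetilde\pi$ are global semiflows and have global
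attractors $\cA_\eps$ and $\widetilde\cA$. Moreover,
$\widetilde\cA\subset D(\A)$.
\end{theorem}

This theorem only supplies the objects whose convergence is in question, and it
is taken for granted in \cite{PR} as well. It treats one equation at a time,
and we use nothing from its proof. Put
\[
\cA_0=\{\,(u,-\A u+\hat f(u))\mid u\in\widetilde\cA\,\}.
\]
(The minus sign is missing from the definition in the arXiv version of
\cite{PR}, but is present in the proofs there.) We shall prove the following
result.

\begin{theorem}\label{main}
Under Assumptions \ref{as1} and \ref{as2},
\[
\lim_{\eps\to0^+}\ \sup_{y\in\cA_\eps}\ \inf_{z\in\cA_0}
|y-z|_{H^1_0\times L^2}=0 .
\]
\end{theorem}

\section{Preliminaries}

The first lemma serves only to reconcile the two conditions on $c$.

\begin{lemma}\label{red}
Let the assumptions hold with $c\in L^2(\Omega)$ and set $\gamma=\lambda_1/2$.
Then $\beta-\gamma$ and $f(x,u)-\gamma u$ satisfy the assumptions with
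$\nu=\min(\mu,1)$ in place of $\mu$ and with an integrable function in place
of $c$.
\end{lemma}

\begin{proof}
Only Assumption~\ref{as2}(2) needs checking. Note that $c\ge F(\cdot,0)=0$. Let
$\phi$ be either of the functions $\phi_1(x,u)=\int_0^1f(x,\theta u)\,\D\theta$
and $\phi_2=f-\nu\phi_1$. Since $\phi_1u=F$ and $\phi_2u=fu-\nu F$, we have
$\phi u\le(1+\mu)c$. Also $|\phi(x,0)|\le|f(x,0)|$, and
$|\partial_{uu}\phi|\le4\overline C$ for $|u|\le1$.

Choose $\rho\in\left]0,1\right]$ with $8\overline C\rho\le\gamma$ and put
$p=|f(\cdot,0)|+(1+\mu)c/\rho\in L^2(\Omega)$. Then $\phi(x,u)\le p(x)$ for
$u=0$ and for $u\ge\rho$. On $[0,\rho]$, $\phi(x,\cdot)$ exceeds its linear
interpolant by at most $2\overline Cu(\rho-u)\le\gamma u/4$. The same is true of
$-\phi(x,-u)$, so
\[
\phi(x,u)u\le p(x)|u|+\gamma u^2/4\le p(x)^2/\gamma+\gamma u^2/2,
\qquad u\in\R .
\]
Replacing $f$ by $f-\gamma u$ lowers both $\phi_1u$ and $\phi_2u$ by at least
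$\gamma u^2/2$. Hence $p^2/\gamma$ is the required function.
\end{proof}

This substitution changes neither the equations nor the map
$u\mapsto-\A u+\hat f(u)$. \emph{From now on we therefore assume
$c\in L^1(\Omega)$.}

By Assumption~\ref{as1}, $q^{1/2}$ is an equivalent norm on $H^1_0(\Omega)$.
For $\alpha\in\R$ let $H_\alpha$ be the fractional power space with norm
$|u|_\alpha=|\A^{\alpha/2}u|_{L^2}$. Thus $H_0=L^2(\Omega)$,
$H_1=H^1_0(\Omega)$ with $|u|_1^2=q(u)$, $H_{-1}=H^{-1}(\Omega)$, and $\A$
extends to an isometry of $H_1$ onto $H_{-1}$.

Let $P_n$ be the spectral projection of $\A$ for the interval $[0,n]$; its rank
may be infinite. It commutes with $\A$ and maps $H_{-1}$ boundedly into every
$H_\alpha$. In each $H_\alpha$ it has norm at most $1$ and tends strongly to the
identity as $n\to\infty$. By weak compactness,
\begin{equation}\label{closed}
\text{closed balls of $H_0$ and of $H_1$ are closed in $H_{-1}$.}
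\end{equation}

\begin{lemma}\label{nem}
The map $\hat f\colon H_1\to H_0$ is Lipschitzian on bounded sets. The function
$G(u)=\int_\Omega F(x,u(x))\,\D x$ is continuous on $H_1$ and bounded on
bounded sets. With $b=(1+\mu)|c|_{L^1}$,
\begin{equation}\label{diss}
G(u)\le b,\qquad\langle\hat f(u),u\rangle\le b,\qquad u\in H_1 .
\end{equation}
If $I$ is an interval and $u\in C(I,H_1)\cap C^1(I,H_0)$, then
$(G\circ u)'=\langle\hat f(u),u'\rangle$.
\end{lemma}

\begin{proof}
We have $\hat f(0)\in H_0$ and $|\partial_uf(x,u)|\le C(1+u^2)$. By H\"older's
inequality,
\[
|\hat f(u)-\hat f(w)|_0\le C|u-w|_0+C(|u|_{L^6}^2+|w|_{L^6}^2)|u-w|_{L^6},
\]
and the first claim follows from the embedding $H_1\subset L^6(\Omega)$. The
bounds \eqref{diss} are immediate from Assumption~\ref{as2}(2). The other claims
follow from $G(0)=0$ and
$G(w)-G(u)=\int_0^1\langle\hat f(u+\theta(w-u)),w-u\rangle\,\D\theta$.
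\end{proof}

For an interval $I$ put $W(I)=C(I,H_1)\cap C^1(I,H_0)\cap C^2(I,H_{-1})$. If
$(u,v)$ is a solution of $\pi_\eps$ on $I$, then $u\in W(I)$, $v=u'$ and
\begin{equation}\label{hyp}
\eps u''+u'+\A u=\hat f(u)\quad\text{in }H_{-1}.
\end{equation}
Likewise, a solution $\widetilde u$ of $\widetilde\pi$ lies in
$C(I,H_1)\cap C^1(I,H_{-1})$ and satisfies
$\widetilde u'+\A\widetilde u=\hat f(\widetilde u)$. To verify these standard
facts, apply $P_n$ to the variation-of-constants formula, write the resulting
ordinary differential equation in integrated form, and let $n\to\infty$.

\begin{lemma}\label{energy}
Let $\eps>0$, $y\in W(I)$ and $\eps y''+y'+\A y=g\in C(I,H_0)$. For $K\ge0$ put
$w=y'+Ky$ and $\kappa=1-\eps K$. Then $\Psi=|y|_1^2+\eps|w|_0^2$ is of class
$C^1$ and
\begin{equation}\label{id}
\tfrac12\Psi'+K|y|_1^2+\kappa|w|_0^2=\langle g+\kappa Ky,w\rangle .
\end{equation}
\end{lemma}

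\begin{proof}
The equation can be written as $\eps w'+\kappa w+\A y=g+\kappa Ky$. If
$y\in C^2(I,H_2)$, take the scalar product with $w$ and use
$\langle\A y,w\rangle=\frac12(|y|_1^2)'+K|y|_1^2$. In general, apply this to
$P_ny$ and $P_ng$, integrate in time and let $n\to\infty$ by dominated
convergence.
\end{proof}

\section{Proof of the main result}

We begin with the usual bound for attractors of gradient systems.

\begin{proposition}\label{bound}
There is a constant $R$ such that, for every $\eps>0$ and every full solution
$(u,v)$ of $\pi_\eps$ in $\cA_\eps$,
\[
\sup_{t\in\R}|u(t)|_1\le R,\qquad\int_\R|v(t)|_0^2\,\D t\le R^2/2 .
\]
\end{proposition}

\begin{proof}
Let $E(u,v)=\frac12|u|_1^2+\frac\eps2|v|_0^2-G(u)$. By Lemma~\ref{nem} and
\eqref{id} with $K=0$, we have $E'=-|v|_0^2$ along solutions.

Let $(u_*,v_*)$ maximize $E$ on the compact set $\cA_\eps$, and take a full
solution in $\cA_\eps$ passing through this point at $t=0$. For $t\le0$, $E$ is
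constant along this solution, so its velocity vanishes. Hence $v_*=0$ and
$\A u_*=\hat f(u_*)$, and \eqref{diss} gives $|u_*|_1^2\le b$. Therefore
\[
\tfrac12|u|_1^2-b\le E(u,v)\le
m:=\sup\{\,\tfrac12|w|_1^2-G(w)\mid|w|_1^2\le b\,\},\qquad(u,v)\in\cA_\eps .
\]
The number $m$ is finite and independent of $\eps$. Both claims follow with
$R^2=2(m+b)$.
\end{proof}

Let $L$ be a Lipschitz constant of $\hat f\colon H_1\to H_0$ on the ball
$|u|_1\le R+1$, and set
\[
K=L^2+1,\qquad\eps_0=1/(4K),\qquad M=KR(1+K\lambda_1^{-1/2}).
\]
The next estimate is the key step.

\begin{proposition}\label{key}
Let $\eps\in\left]0,\eps_0\right]$ and let $(u,v)$ be a full solution of
$\pi_\eps$ in $\cA_\eps$. Then, for all $t\in\R$, we have $v(t)\in H_1$,
$v'(t)\in H_0$ and
\[
|v(t)|_1\le M,\qquad|\eps v'(t)|_0\le M\sqrt\eps .
\]
\end{proposition}

\begin{proof}
For $h>0$ put $y(t)=(u(t+h)-u(t))/h$. Then $y\in W(\R)$ and, by \eqref{hyp},
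$\eps y''+y'+\A y=g$, where $g\in C(\R,H_0)$ and $|g|_0\le L|y|_1$. Since $y(t)$
is the mean value of $v$ over $[t,t+h]$, Jensen's inequality and
Proposition~\ref{bound} give $\int_\R|y|_0^2\,\D t\le R^2/2$.

Apply Lemma~\ref{energy} with the above $K$. Then $3/4\le\kappa\le1$, so
\begin{align*}
\tfrac12\Psi'+K|y|_1^2+\tfrac34|w|_0^2&\le(L|y|_1+K|y|_0)|w|_0\\
&\le L^2|y|_1^2+K^2|y|_0^2+\tfrac12|w|_0^2 .
\end{align*}
As $K-L^2=1$ and $\eps\le1/4$, it follows that $\Psi'+2\Psi\le2K^2|y|_0^2$.
Hence
\[
\Psi(t)\le e^{-2(t-s)}\Psi(s)+K^2R^2,\qquad s\le t .
\]
For fixed $\eps$ and $h$ the function $\Psi$ is bounded on $\R$, because
$\cA_\eps$ is bounded in $H_1\times H_0$. Letting $s\to-\infty$ we obtain
$\Psi\le K^2R^2$. Consequently
\[
|y|_1\le KR\le M,\qquad
\sqrt\eps\,|y'|_0\le\sqrt\eps\,|w|_0+K\lambda_1^{-1/2}|y|_1\le M .
\]
As $h\to0$, $y(t)\to v(t)$ and $y'(t)\to v'(t)$ in $H_{-1}$. Now use
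\eqref{closed}.
\end{proof}

We can now treat $\eps v'$ as a small forcing term in the parabolic equation.

\begin{proposition}\label{comp}
Let $T>0$ and $\eps\in\left]0,\eps_0\right]$ satisfy $\eps M^2Te^{L^2T}<1$. Let
$(u,v)$ be a full solution of $\pi_\eps$ in $\cA_\eps$, and let
$\widetilde u(t)=\widetilde\pi(t,u(0))$. Then
\[
|u(T)-\widetilde u(T)|_1^2\le\eps M^2Te^{L^2T}.
\]
\end{proposition}

\begin{proof}
The difference $y=u-\widetilde u$ satisfies $y(0)=0$ and
\[
y'+\A y=g:=\hat f(u)-\hat f(\widetilde u)-\eps v' .
\]
Let $\tau\le T$ be maximal such that $|y|_1\le1$ on $[0,\tau]$. On this interval
$|g|_0\le L|y|_1+M\sqrt\eps$ by Proposition~\ref{key}, so $y_n=P_ny$ satisfies
\[
(|y_n|_1^2)'=2\langle g,\A y_n\rangle-2|\A y_n|_0^2
\le\tfrac12|g|_0^2\le L^2|y|_1^2+\eps M^2 .
\]
Integrating, letting $n\to\infty$ and applying Gronwall's inequality, we find
$|y(\tau)|_1^2\le\eps M^2\tau e^{L^2\tau}<1$. By continuity of $y$ this forces
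$\tau=T$, and the estimate is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps_n\to0^+$ and $(u_n,v_n)\in\cA_{\eps_n}$. It suffices to find a
subsequence converging in $H_1\times H_0$ to a point of $\cA_0$. We may assume
$\eps_n\le\eps_0$.

For any $T>0$, the point $(u_n,v_n)$ is the value at time $T$ of a full
solution in $\cA_{\eps_n}$. Propositions \ref{bound} and \ref{comp} therefore
give
\[
\limsup_{n\to\infty}\dist_{H_1}(u_n,\widetilde\cA)\le
\sup_{|w|_1\le R}\dist_{H_1}(\widetilde\pi(T,w),\widetilde\cA).
\]
The right-hand side tends to $0$ as $T\to\infty$, since $\widetilde\cA$ attracts
bounded sets. As $\widetilde\cA$ is compact, along a subsequence
$u_n\to\overline u\in\widetilde\cA$ in $H_1$.

By \eqref{hyp} and Proposition~\ref{key},
\[
|v_n+\A u_n-\hat f(u_n)|_0\le M\sqrt{\eps_n},\qquad|v_n|_1\le M .
\]
The first inequality shows that
$v_n\to\overline v:=-\A\overline u+\hat f(\overline u)$ in $H_{-1}$. The second
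one and \eqref{closed} give $|\overline v|_1\le M$. Hence
\[
|v_n-\overline v|_0^2\le|v_n-\overline v|_1\,|v_n-\overline v|_{-1}
\le2M|v_n-\overline v|_{-1}\to0 .
\]
Thus $(u_n,v_n)\to(\overline u,\overline v)\in\cA_0$ in $H_1\times H_0$.
\end{proof}

\begin{remark}
Since $H_0$ embeds continuously in $H_{-\alpha}$, Theorem~\ref{main} gives upper
semicontinuity in $H_1\times H_{-\alpha}$ for every
$\alpha\in\left]0,1\right]$. This is the main result of \cite{PR} in both of its
forms (Theorems 1.4 and 3.9 of the arXiv version).
\end{remark}

\begin{thebibliography}{99}

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Long-time behavior of second
order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc.
\textbf{195} (2008), no.~912.

\bibitem{FGMZ} P. Fabrie, C. Galusinski, A. Miranville and S. Zelik,
\emph{Uniform exponential attractors for a singularly perturbed damped wave
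equation}, Discrete Contin. Dyn. Syst. \textbf{10} (2004), 211--238.

\bibitem{GT} J.-M. Ghidaglia and R. Temam, \emph{Attractors for damped
nonlinear hyperbolic equations}, J. Math. Pures Appl. \textbf{66} (1987),
273--319.

\bibitem{HLR} J. K. Hale, X.-B. Lin and G. Raugel, \emph{Upper semicontinuity
of attractors for approximations of semigroups and partial differential
equations}, Math. Comp. \textbf{50} (1988), 89--123.

\bibitem{HR} J. K. Hale and G. Raugel, \emph{Upper semicontinuity of the
attractor for a singularly perturbed hyperbolic equation}, J. Differential
Equations \textbf{73} (1988), 197--214.

\bibitem{P} M. Prizzi, \emph{Regularity of invariant sets in semilinear damped
wave equations}, J. Differential Equations \textbf{247} (2009), 3315--3337;
arXiv:0903.2782.

\bibitem{PRp} M. Prizzi and K. P. Rybakowski, \emph{Attractors for
reaction-diffusion equations on arbitrary unbounded domains}, Topol. Methods
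Nonlinear Anal. \textbf{30} (2007); arXiv:math/0702333.

\bibitem{PRh} M. Prizzi and K. P. Rybakowski, \emph{Attractors for semilinear
damped wave equations on arbitrary unbounded domains}, Topol. Methods Nonlinear
Anal. \textbf{31} (2008); arXiv:math/0601319.

\bibitem{PR} M. Prizzi and K. P. Rybakowski, \emph{Attractors for singularly
perturbed damped wave equations on unbounded domains}, Topol. Methods Nonlinear
Anal. \textbf{32} (2008), 1--20. Preprint version: \emph{Attractors for
singularly perturbed hyperbolic equations on unbounded domains},
arXiv:math/0703642.

\bibitem{Z} S. Zelik, \emph{Asymptotic regularity of solutions of singularly
perturbed damped wave equations with supercritical nonlinearities}, Discrete
Contin. Dyn. Syst. \textbf{11} (2004), 351--392.

\end{thebibliography}

\end{document}
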